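\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diam}{diam}

\title{Stabbing Convex Bodies with Explicit Lattices, and with Fewer Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,\eps)$-net for volume measure is a set of $k$-flats meeting every convex body of volume at least $\eps$ in $[0,1]^d$. For points, the known explicit nets have size $O_d(\frac1\eps\log^{d-1}\frac1\eps)$. We remove the dimension from the exponent: for any $\delta>0$, we construct a net of size $O_{d,\delta}(\frac1\eps\log^{2+\delta}\frac1\eps)$ whose $i$th point is computable deterministically in polylogarithmic time. With $O(\eps^{-\alpha})$ preprocessing time, for any $\alpha>0$, the size drops to $O_{d,\alpha}(\frac1\eps\log\frac1\eps)$, the best order known even for random constructions.

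For $k\ge1$, we reduce the constant in the bound $O_d(1/\eps^{1-k/d})$ of Har-Peled and Jones from $d^{O(d-k)}$ to $d\,2^{O(d-k)}$, and prove a lower bound of the same form. For lines, for example, the optimal constant is $2^d$ up to factors polynomial in $d$.
\end{abstract}

\section{Introduction}

\noindent\textbf{Notations.}
Subscripts on $O$ and $\Omega$ list the parameters on which the hidden constant depends. Without subscripts, the constant is absolute. We write $[n]=\{1,\dots,n\}$, $\log=\log_2$, and $\kappa_d$ for the volume of the unit ball in $\R^d$.

\paragraph{Nets for volume measure.}
An $\eps$-net for a family of sets meets every member of measure at least $\eps$. A family of VC dimension $D$ has an $\eps$-net of size $O(\frac D\eps\log\frac2\eps)$, for every probability measure \cite{HW}. Convex bodies have infinite VC dimension, but under the volume measure they can be replaced by inscribed ellipsoids or polytopes.

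Har-Peled and Jones \cite{HJ} asked how many $k$-flats are needed to stab all convex bodies of volume $\eps$ in $[0,1]^d$. Call this number $N_{d,k}(\eps)$. Their main theorem gives explicit nets of size
\begin{equation}\label{eq:HJ}
 \frac{2^{O(d-k)}d^{6(d-k-1)+1}}{\eps^{1-k/d}}\quad\text{for }k\ge1,
 \qquad
 \frac{(\log d)^{O(d^2)}}{\eps}\log^{d-1}\frac1\eps\quad\text{for }k=0.
\end{equation}
They also show that the exponent $1-k/d$ is optimal.

\paragraph{Points and Danzer's problem.}
Whether $N_{d,0}(\eps)=O_d(1/\eps)$ is the Danzer--Rogers problem. It is equivalent to Danzer's question of 1965, which asks for a set of finite density meeting every convex body of volume one \cite{SW}. The best upper bound known for fixed $d$ is $O_d(\frac1\eps\log\frac1\eps)$, obtained by random sampling \cite{SW}. Peres and Yang \cite{PY} recently found the exact threshold for random points: it is $(d+o(1))\frac1\eps\ln\frac1\eps$ as $\eps\to0$.

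\paragraph{Deterministic and explicit constructions.}
As in \cite{HJ}, we are interested in nets whose $i$th point can be computed in time polylogarithmic in $1/\eps$, for fixed $d$. We call such nets \emph{explicit}. Adiceam \cite{Adi} asks for a deterministic net of size $O_d(\frac1\eps\log\frac1\eps)$. The closest earlier work is the following.
\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item \textsf{Unions of grids.} Bambah and Woods \cite{BW} constructed a set with $O_d(T^d\log^{d-1}T)$ points in the ball of radius $T$ that meets every convex body of volume one. The bound \eqref{eq:HJ} has the same exponent $d-1$, and we know of no explicit construction with a smaller one.
\item \textsf{Derandomized sampling.} General algorithms \cite{BCM} reach size $O_d(\frac1\eps\log\frac1\eps)$, but they take time $\eps^{-O_d(1)}$ and do not give explicit nets.
\item \textsf{Dense forests.} For the easier task of meeting neighborhoods of long segments, unions of lattices satisfying a Diophantine condition are studied in \cite{ASW}, and effective constructions are given in \cite{Tso}.
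\end{enumerate}

\subsection{Our results \& paper organization}

We improve both parts of \eqref{eq:HJ}.

For points, Theorem~\ref{thm:points} gives explicit nets of size $O_{d,\delta}(\frac1\eps\log^{2+\delta}\frac1\eps)$. This improves the exponent for every $d\ge4$. The same theorem gives size $O_{d,\alpha}(\frac1\eps\log\frac1\eps)$ after $O_{d,\alpha}(\eps^{-\alpha})$ preprocessing time in polylogarithmic space. This beats the exponent $d-1$ for every $d\ge3$. The whole net can then be listed deterministically in time nearly linear in its size.

For $1\le k<d$, $m=d-k$, and small $\eps$, Theorem~\ref{thm:flats} shows that
\[
 \Omega\bigl(d\,(6/5)^{m/2}\bigr)\;\le\;\eps^{1-k/d}N_{d,k}(\eps)\;\le\; d\,(2m)^{O(1)}2^m .
\]
The two sides match up to a constant factor when $m$ is bounded. When $k$ is bounded, the upper bound is tight up to a polynomial in $d$. For points, we also get $N_{d,0}(\eps)=2^{d+o(d)}/\eps$ whenever $\eps\le d^{-2d}$ and $\log\frac1\eps=2^{o(d)}$. We do not settle the Danzer--Rogers problem for fixed $d$.

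Section~\ref{sec:pre} reduces the case of points to a question about lattices. The lower bounds are in Section~\ref{sec:lb}, and the constructions are in Sections~\ref{sec:points} and~\ref{sec:flats}.

\section{Preliminaries}\label{sec:pre}

\subsection{Formal definition of $(k,\eps)$-nets}

Throughout, $d\ge2$ unless stated otherwise. A convex body is a compact convex set with nonempty interior, and a $k$-flat is an affine subspace of dimension $k$.

\begin{definition}
A set of $k$-flats is a \emph{$(k,\eps)$-net for volume measure} if every convex body $\Xi\subseteq[0,1]^d$ with $\vol(\Xi)\ge\eps$ meets one of them.
\end{definition}

\subsection{Lattices and ellipsoids}

Lattices have full rank, and $L^*$ is the dual of $L$. Ellipsoids are centered at the origin, and $E^\circ$ is the polar of $E$. The successive minimum $\lambda_i(E,L)$ is the least $\lambda$ such that $\lambda E$ contains $i$ linearly independent vectors of $L$. Minkowski's second theorem gives $\lambda_1\cdots\lambda_d\vol(E)\le2^d\det L$. Banaszczyk's transference theorem \cite{Ban} implies that
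\begin{equation}\label{eq:transfer}
 L\cap dE^\circ=\{0\}\quad\Longrightarrow\quad L^*\text{ meets every translate of }E .
\end{equation}
If $v_1,\dots,v_d\in E$, then $E$ contains the convex hull of the vectors $\pm v_i$. Hence
\begin{equation}\label{eq:cross}
 |\det(v_1,\dots,v_d)|\le d!\,\vol(E).
\end{equation}

A \emph{progression} is a set $\{\sum_{i=1}^d a_iu_i : a_i\in\Z,\ |a_i|\le A_i\}$, with integers $A_i\ge0$. Its \emph{size} is $\prod_i(2A_i+1)$.

\begin{lemma}\label{lem:box}
There is $C_0=C_0(d)\ge1$ such that, if $\lambda_d(E,L)\le1$, then $L\cap E$ lies in a progression in $L$ of size at most $C_0\vol(E)/\det L$. For rational input, it can be computed in polynomial time.
\end{lemma}
\begin{proof}
Apply a linear map taking $E$ to the unit ball. An LLL-reduced basis \cite{LLL} satisfies $\|u_i\|\le2^d$ and $\det L\le\prod_i\|u_i\|\le2^{d^2}\det L$. By Cramer's rule and Hadamard's inequality, the coefficients of a point of $L\cap E$ satisfy $|a_i|\le A_i:=\lfloor2^{d^2}/\|u_i\|\rfloor$. Now multiply the bounds $2A_i+1\le3\cdot2^{d^2}/\|u_i\|$.
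\end{proof}

\subsection{It is enough to reduce the defect}

The \emph{defect} of a lattice $L$ with respect to an ellipsoid $Q$ is
\[
 \df(Q,L)=\frac{\det L}{\lambda_1(Q,L)^d\,\vol(Q)} .
\]
It is unchanged if we scale $Q$, scale $L$, or apply the same invertible linear map to both.

\begin{definition}
A finite family of sublattices of $\Z^d$ is an \emph{$(H\to H')$-reducer} if, for every ellipsoid $Q$ with $\df(Q,\Z^d)\le H$, some member $L$ has $\df(Q,L)\le H'$.
\end{definition}

Reducers compose. Suppose the lattices $B\Z^d$ form an $(H\to H')$-reducer and the lattices $B'\Z^d$ form an $(H'\to H'')$-reducer. Then the lattices $BB'\Z^d$ form an $(H\to H'')$-reducer. Indeed, choose $B$ for $Q$, and then choose $B'$ for $B^{-1}Q$.

\begin{lemma}\label{lem:reduce}
There is $H_0=O_d(\eps^{-(d-1)})$ such that an $(H_0\to H')$-reducer with $r$ members yields a $(0,\eps)$-net of size $O_d(rH'/\eps)$. The net is a union of at most $r$ progressions, computable in time polynomial in $\log\frac1\eps$ and the bit length of the reducer and of $H'$.
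\end{lemma}
\begin{proof}
Let $V=d^{2d}\kappa_d^2/\eps$. Scale each member $L$ by a power of two so that $H'V<\det L=O_d(H'V)$. Apply the algorithm of Lemma~\ref{lem:box} to $L^*$ and the ball $\mathsf b$ of radius $\sqrt d$. Keep the resulting progression if its size obeys the bound of that lemma, which is $O_d(\det L)=O_d(H'/\eps)$.

Let $\Xi\subseteq[0,1]^d$ be a convex body of volume at least $\eps$. By John's theorem, $\Xi$ contains a translate of an ellipsoid $E$ of volume $\eps/d^d$, and $E\subseteq[-\frac12,\frac12]^d$. Thus $Q=dE^\circ$ has volume $V$ and contains $e_1,\dots,e_d$.

Suppose $0\ne v\in\Z^d\cap\lambda Q$. Applying \eqref{eq:cross} to $v/\lambda$ and $d-1$ suitable vectors $e_i$ gives $\lambda\ge1/(d!V)$. Hence $\df(Q,\Z^d)\le H_0:=(d!)^dV^{d-1}$.

Some member $L$ therefore has $\df(Q,L)\le H'$, so that $\lambda_1(Q,L)^d\ge\det L/(H'V)>1$. By \eqref{eq:transfer}, $L^*$ meets every translate of $E$, and in particular it meets $\Xi$. The covering radius of $L^*$ is at most $\sqrt d/2$, so $\lambda_d(\mathsf b,L^*)\le1$. Its progression was thus kept, and it contains $L^*\cap[0,1]^d$.
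\end{proof}

\subsection{Tools from convexity}

We use the following published results.
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item\label{t:ball} A $k$-flat meets $[0,1]^d$ in a set of $k$-dimensional volume at most $\min\{2^{(d-k)/2},(d/k)^{k/2}\}$ \cite{Ball}. For $k=0$, we read $(d/k)^{k/2}$ as $1$.
\item\label{t:sidak} The centered Gaussian measure of an intersection of origin-symmetric slabs is at least the product of their measures \cite{Sid}.
\item\label{t:mac} Among convex bodies of a given volume, ellipsoids minimize the largest volume of an inscribed polytope with at most $n$ vertices \cite{Mac}.
\item\label{t:vc} Polytopes in $\R^m$ with at most $n$ vertices have VC dimension at most $8m^2n\log n$ \cite{Kup}.
\item\label{t:cap} The unit sphere in $\R^m$ can be covered by $(2m)^{O(1)}2^{m/2}$ caps of angular radius $\pi/4$ \cite{BoW}.
\item\label{t:cover} If every coordinate belongs to exactly $D$ of the sets $I_1,\dots,I_r\subseteq[d]$, then $\vol(\Xi)^D\le\prod_i\vol(\Xi_{I_i})$, where $\Xi_I$ is the projection to the coordinates in $I$ \cite{BT}.
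\end{enumerate}

\section{Lower bounds}\label{sec:lb}

Both bounds pick a random center and cut away the flats of the net by halfspaces. The first encloses each cap in a ball, in the spirit of Elekes's bound on the volume of convex hulls \cite{Ele}. Note that a convex subset of the cube avoiding a $(k,\eps)$-net has volume at most $\eps$.

\begin{lemma}\label{lem:lb1}
For $0\le k<d$, $m=d-k$, and $\eps\le d^{-2d}$, we have
\[
 N_{d,k}(\eps)=\Omega\Bigl(d^{-1/2}\,(k/d)^{k/2}\,(1+m/d)^{(d+m)/2}\,\eps^{-m/d}\Bigr).
\]
In particular, $N_{d,k}(\eps)\ge2^d\,d^{-O(k+1)}\eps^{-(1-k/d)}$.
\end{lemma}
\begin{proof}
Consider a net with $N$ flats, and define $r$ by $\kappa_dr^d=3\eps$. Since $\kappa_d\ge(2/\sqrt d)^d$, we have $r\le d^{-3/2}$, and so $(1-2r)^d=\Omega(1)$. Pick $x$ uniformly in $[r,1-r]^d$, and take the open ball of radius $r$ around $x$.

For each flat meeting this ball, let $y$ be its closest point to $x$, and remove the cap $\{z:\langle z-y,y-x\rangle\ge0\}$. This cap lies in the ball of radius $(r^2-\|y-x\|^2)^{1/2}$ around $y$. What remains is convex and avoids the net. Thus the caps have total volume at least $2\eps$.

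Fix a flat. By \ref{t:ball}, the vector $y-x$ has density $O((d/k)^{k/2})$ in the $m$-dimensional space orthogonal to it. By Fubini's theorem,
\[
 \int_{z\in\R^m,\ \|z\|\le r}\kappa_d(r^2-\|z\|^2)^{d/2}\,dz=\kappa_{d+m}r^{d+m}.
\]
Taking expectations gives $\eps=O\bigl(N(d/k)^{k/2}\kappa_{d+m}(\eps/\kappa_d)^{1+m/d}\bigr)$. The claim follows from $\kappa_n=\Theta(n^{-1/2})(2\pi e/n)^{n/2}$.
\end{proof}

When $m$ is small, Gaussian measure gives more.

\begin{lemma}\label{lem:lb2}
There is an absolute constant $c>0$ such that $N_{d,k}(\eps)\ge c\,d\,(6/5)^{m/2}\eps^{-m/d}$ for all $0\le k<d$, $m=d-k$, and $\eps\le c^d$.
\end{lemma}
\begin{proof}
Suppose a net has $N<c\,d\,(6/5)^{m/2}\eps^{-m/d}$ flats. Define $\sigma$ by $4.8\pi\sigma^2=\eps^{2/d}$, so that $\sigma\le c$. Let $G$ be the Gaussian measure with density $f(z)=(2\pi\sigma^2)^{-d/2}e^{-\|z\|^2/2\sigma^2}$.

A symmetric slab of half-width $t$ has $G$-measure $e^{-\phi(t/\sigma)}$, where $\phi(u)=-\ln\Pr[|Z|<u]$ for a standard normal $Z$. We have $\phi(u)=O(e^{-u^2/2})$ for $u\ge1$, and $\phi(u)\le\ln\frac1u+O(1)$ for $u\le1$. Hence $\int_{\R^m}\phi(\|z\|)\,dz=O((2\pi)^{m/2})$.

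Pick $x$ uniformly in the cube. Let $K$ be the intersection of the following slabs:
\begin{itemize}[itemsep=0pt]
\item $\{z:|z_i|<\min(x_i,1-x_i)\}$, for each $i\in[d]$;
\item $\{z:|\langle z,y-x\rangle|<\|y-x\|^2\}$, for each flat, where $y$ is its closest point to $x$.
\end{itemize}
Then $x+K$ is a convex subset of the cube avoiding the net. By \ref{t:sidak}, followed by \ref{t:ball},
\[
 \mathbb E[-\ln G(K)]=O\bigl(\sigma d+N2^{m/2}(2\pi\sigma^2)^{m/2}\bigr)=O(cd).
\]
If $c$ is small enough, some $x$ has $G(K)\ge e^{-d/1000}$. H\"older's inequality now gives
\[
 \vol(K)\ge G(K)^5\Bigl(\int f^{5/4}\Bigr)^{-4}
 \ge\bigl(e^{-1/100}(5/4)^4\,2\pi\sigma^2\bigr)^{d/2}>(4.8\pi\sigma^2)^{d/2}=\eps,
\]
a contradiction.
\end{proof}

\section{Constructing explicit $(0,\eps)$-nets}\label{sec:points}

The main step is an $(H\to H^{2\gamma})$-reducer with roughly $\gamma^{-2}$ members. The power of $\gamma$ here does not depend on $d$.

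\subsection{Preliminaries}

Fix $\gamma\in(0,1/4)$, and choose the following parameters.
\begin{itemize}[itemsep=0pt]
\item $n$ is the least positive integer for which $\tau=\lceil d^2\sqrt{n\ln(dn+1)}\,\rceil$ satisfies $\tau+1\le\gamma n/2$.
\item $s=(d-1)n-\tau$, so that $s-1\ge(d-1-\gamma/2)n$.
\item $g$ is the least integer with $(1+\frac1{2d})^g\ge2/\gamma$.
\item $b=gdn$, and $p$ is the least prime larger than $2^b$.
\end{itemize}
These depend only on $d$ and $\gamma$, and
\begin{equation}\label{eq:b}
 b=O_d\bigl(\gamma^{-2}\log^2(1/\gamma)\bigr).
\end{equation}

Write $\pi(x)$ for the first coordinate of $x$. For $w\in\Z^d$ with $\pi(w)=1$, and an integer $q\ge1$, let
\[
 L(w,q)=\{x\in\Z^d : x\equiv\pi(x)\,w\pmod q\}.
\]
This lattice has the basis $w,qe_2,\dots,qe_d$, and determinant $q^{d-1}$.

Let $T$ be a standard Young tableau with $d$ rows and $n$ columns. Define $B_T(x_1,\dots,x_{dn})$, for $x_j\in\R^d$, as the product over the columns $j_1<\dots<j_d$ of $T$ of $\det(x_{j_1},\dots,x_{j_d})$. This is a multilinear form. Its lexicographically leading monomial takes from $x_j$ the coordinate indexed by the row of $j$, and so it determines $T$. The forms $B_T$ are therefore linearly independent. By the hook length formula, their number is
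\begin{equation}\label{eq:M}
 M=(dn)!\prod_{i=0}^{d-1}\frac{i!}{(n+i)!}
 \ge\frac{(dn)!}{(n!)^d}\,(dn+1)^{-d(d-1)/2}
 \ge\frac{d^{dn}}{(dn+1)^{d^2}} .
\end{equation}

\begin{lemma}\label{lem:aux}
Let $t\ge0$ be an integer, and let $w_1,\dots,w_{dn}\in\Z^d$ have first coordinate $1$. There is a nonzero form $F=\sum_Tc_TB_T$, with integers $|c_T|\le2^Mp^t$, such that
\[
 p^{ts}\mid F(x_1,\dots,x_{dn})\quad\text{whenever }x_j\in L(w_j,p^t)\text{ for all }j .
\]
For fixed $d$ and $\gamma$, it can be computed in time polynomial in $t$ and the bit length of the $w_j$.
\end{lemma}
\begin{proof}
By multilinearity, it suffices to consider tuples with $x_j\in\{w_j,p^te_2,\dots,p^te_d\}$. Divisibility is automatic if at least $s$ entries have the form $p^te_i$. By Hoeffding's inequality, the number of other tuples is
\[
 R=\sum_{i<s}\binom{dn}{i}(d-1)^i
 =d^{dn}\Pr\bigl[\mathrm{Bin}(dn,1-\tfrac1d)<s\bigr]
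 \le d^{dn}e^{-2\tau^2/(dn)}\le\frac{d^{dn}}{(dn+1)^{d^2+1}} .
\]
Since $s\le dn$, \eqref{eq:M} gives $sR\le M$.

There are $(p^t+1)^M>p^{tsR}$ coefficient vectors in $\{0,\dots,p^t\}^M$. Two of them thus give the same values modulo $p^{ts}$ on all $R$ tuples. Their difference is a nonzero solution with entries of absolute value at most $p^t$. All solutions form a lattice of fixed dimension $M$, and the LLL algorithm finds a nonzero one of length at most $2^Mp^t$.
\end{proof}

\subsection{Construction}

We build vectors $w_1^t,\dots,w_b^t\in\Z^d$, for $t=0,1,2,\dots$, one base-$p$ digit at a time.

\paragraph{Base case: $t=0$.} Set $w_j^0=e_1$ for all $j$.

\paragraph{Induction: from $t$ to $t+1$.}
For every $J\subseteq[b]$ of size $dn$, apply Lemma~\ref{lem:aux} to $(w_j^t)_{j\in J}$ to get a form $F_J$. Consider the integer polynomial
\[
 G_J(y)=F_J\bigl((w_j^t+p^t(0,y_j))_{j\in J}\bigr),
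\]
in the variables $y=(y_1,\dots,y_b)$, where each $y_j$ has $d-1$ coordinates. It has degree at most one in each variable. It is nonzero, because $F_J$ is multilinear and the hyperplane $\pi(x)=1$ spans $\R^d$. Let $\overline G_J$ be $G_J$ divided by the largest power of $p$ that divides all its coefficients.

The product $\prod_J\overline G_J$ is a nonzero polynomial modulo $p$, of degree at most $2^b<p$ in each variable. Hence there is $y\in\{0,\dots,p-1\}^{(d-1)b}$ such that $\overline G_J(y)\not\equiv0\pmod p$ for all $J$. Take the first such $y$, and set
\[
 w_j^{t+1}=w_j^t+p^t(0,y_j).
\]

Let $L_j^t=L(w_j^t,p^t)$. Then $\Z^d=L_j^0\supseteq L_j^1\supseteq\cdots$, and the first $t$ levels are computed in time polynomial in $t$.

\paragraph{Intuition.}
Suppose a small ellipsoid contains a vector from each of many lattices. The forms $B_T$ are invariant under $\mathrm{SL}_d(\R)$, so they are small on these vectors, whatever the shape of the ellipsoid. The value of $F_J$ is then small and divisible by a high power of $p$, so it should be zero. The digit $y$ was chosen to prevent this.

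The auxiliary form follows the Thue--Siegel--Roth method \cite{Roth}. Avoiding one hypersurface per digit is modeled on the construction of badly approximable vectors by Schmidt's games \cite{Sch}. Passing to sublattices in rounds of geometrically decreasing size is in the spirit of Rogers's lattice coverings \cite{Rog}.

\subsection{Analysis}

Let $c_1=(M2^M)^{-1/n}$.

\begin{lemma}\label{lem:det}
Let $t\ge0$ and $|J|=dn$, and let $v_j\in L_j^{t+1}\setminus p\Z^d$ for $j\in J$. Then some $d$ of these vectors have a determinant of absolute value at least $c_1p^{t(d-1-\gamma/2)}$.
\end{lemma}
\begin{proof}
Let $F_J$, $G_J$ and $y$ be as in the step from $t$ to $t+1$. Since $v_j\equiv\pi(v_j)w_j^{t+1}\pmod{p^{t+1}}$ and $v_j\notin p\Z^d$, the integer $\pi(v_j)$ is prime to $p$. Hence
\[
 v_j/\pi(v_j)=w_j^t+p^t(0,y_j'),
\]
where $y_j'$ is a rational vector with denominators prime to $p$, and $y_j'\equiv y_j\pmod p$. It follows that $\overline G_J(y')\equiv\overline G_J(y)\not\equiv0\pmod p$. Thus $F_J(v)=G_J(y')\prod_{j\in J}\pi(v_j)$ is nonzero.

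Since $v_j\in L_j^t$, the integer $F_J(v)$ is divisible by $p^{ts}$. If $D$ is the largest absolute value of a determinant of $d$ of the vectors, then
\[
 p^{ts}\le|F_J(v)|\le M2^Mp^tD^n .
\]
The claim follows from $s-1\ge(d-1-\gamma/2)n$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $c_2=c_1/(2\,d!\,p^{d-1})$. For every $\ell\ge1$, the lattices $L_1^\ell,\dots,L_b^\ell$ form a $(p^\ell\to p^{\gamma\ell}/c_2)$-reducer.
\end{lemma}
\begin{proof}
Let $\df(Q,\Z^d)\le p^\ell$, and scale $Q$ to have volume $c_2p^{\ell(d-1-\gamma)}$. As $c_2<1$, this gives $\lambda_1(Q,\Z^d)>p^{-\ell}$. It suffices to find $j$ with $L_j^\ell\cap Q=\{0\}$, since then $\df(Q,L_j^\ell)\le p^{\ell(d-1)}/\vol(Q)=p^{\gamma\ell}/c_2$.

Suppose that every $L_j^\ell$ has a nonzero vector in $Q$. Write this vector as $p^{a_j}v_j$, with $v_j\in\Z^d\setminus p\Z^d$. Since $v_j\in p^{-a_j}Q$, we have $0\le a_j<\ell$. Dividing the defining congruence by $p^{a_j}$ shows that $v_j\in L_j^{\ell-a_j}$.

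The $b=gdn$ numbers $\gamma\ell+a_j$ lie in $[\gamma\ell,2\ell)$. This range is covered by $g$ intervals of the form $[u,(1+\frac1{2d})u)$, so one of them contains $dn$ of the numbers. Let $J$ be their index set, and let $a$ and $a'$ be the minimum and maximum of $a_j$ over $J$. Then
\[
 (d-1)(a'-a)\le(\gamma\ell+a)/2 .
\]
Set $t=\ell-a'-1$, so that $0\le t\le\ell$. For $j\in J$, we have $v_j\in L_j^{t+1}$ and $v_j\in p^{-a}Q$. Moreover,
\begin{align*}
 t(d-1-\gamma/2)&\ge(d-1)(\ell-a-1)-(d-1)(a'-a)-\gamma\ell/2\\
 &\ge\ell(d-1-\gamma)-da-(d-1).
\end{align*}
By Lemma~\ref{lem:det}, some $d$ of the vectors $v_j$, $j\in J$, have a determinant of absolute value at least
\[
 c_1p^{-(d-1)}p^{\ell(d-1-\gamma)-da}=2\,d!\,\vol(p^{-a}Q).
\]
This contradicts \eqref{eq:cross}.
\end{proof}

Once the defect is small, we finish by exhaustive search. The next lemma is a greedy version of the Minkowski--Hlawka averaging argument, which is also used for lattice sparsification \cite{DK}.

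\begin{lemma}\label{lem:search}
For $H\ge2$, an $(H\to2C_0)$-reducer with $O_d(\log H)$ members can be computed in time $H^{O_d(1)}$ and in space polylogarithmic in $H$.
\end{lemma}
\begin{proof}
Take a prime $q=O_d(H)$ with $q\ge2^{d^2+1}C_0H$. A \emph{test} is a progression in $\F_q^d$ of size at most $q^{d-1}/2$. There are at most $q^{2d^2}$ tests. A vector $w\in\{1\}\times\F_q^{d-1}$ \emph{passes} a test if the test contains no nonzero multiple of $w$.

A nonzero vector is a multiple of at most one such $w$, so every test is passed by at least half of them. Repeatedly choose a vector $w$ that passes at least half of the tests not yet passed. This stops after $O_d(\log q)$ rounds. Each round is an enumeration that stores only counters and the vectors already chosen. We output the lattices $L(w,q)$.

Let $\df(Q,\Z^d)\le H$, and scale $Q$ to have volume $q^{d-1}/(2C_0)$. Then $\lambda_1(Q,\Z^d)^d\ge1/(H\vol(Q))>q^{-d}$, so $Q\cap q\Z^d=\{0\}$. Minkowski's second theorem gives
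\[
 \lambda_d(Q,\Z^d)\le2^d\bigl(H^{d-1}/\vol(Q)\bigr)^{1/d}\le1 .
\]
By Lemma~\ref{lem:box}, the reduction of $Q\cap\Z^d$ modulo $q$ lies in a test. If $w$ passes this test, then $L(w,q)\cap Q\subseteq q\Z^d\cap Q=\{0\}$. Hence $\df(Q,L(w,q))\le2C_0$.
\end{proof}

Composing the two reducers gives the first main result.

\begin{theorem}\label{thm:points}
Fix $d\ge2$ and $\delta>0$. Given $\eps\in(0,1/2]$ and $1\le\Delta\le\log\frac1\eps$, a deterministic algorithm computes a description of a $(0,\eps)$-net for volume measure of size
\[
 O_{d,\delta}\Bigl(\frac\Delta\eps\Bigl(\frac{\log(1/\eps)}{\Delta}\Bigr)^{2+\delta}\Bigr).
\]
It uses time $O_{d,\delta}(2^\Delta)+\operatorname{polylog}\frac1\eps$ and space $\operatorname{polylog}\frac1\eps$. From the description, the $i$th point is computed in time $\operatorname{polylog}\frac1\eps$. In particular:
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
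\item there is an explicit net of size $O_{d,\delta}(\frac1\eps\log^{2+\delta}\frac1\eps)$;
\item for any fixed $\alpha>0$, preprocessing time $O_{d,\alpha}(\eps^{-\alpha})$ suffices for size $O_{d,\alpha}(\frac1\eps\log\frac1\eps)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:b}, we can fix $\gamma$ so that $b\le(2\gamma)^{-(2+\delta)}$. Apply Lemma~\ref{lem:main} with $\ell=\lceil\log_pH\rceil$. For all $H$ above a constant $H_*\ge2$, we have $(pH)^\gamma/c_2\le H^{2\gamma}$, so we get an $(H\to H^{2\gamma})$-reducer with $b$ members.

Let $C=C(d)$ be such that Lemma~\ref{lem:search} takes time $O_d(H^C)$, and put $\widehat H=\max\{H_*,2^{\Delta/C}\}$. Start from the bound $H_0$ of Lemma~\ref{lem:reduce}, and compose these reducers until the bound on the defect is at most $\widehat H$. If this takes $r\ge1$ rounds, then $(2\gamma)^{r-1}\log H_0>\Delta/C$. Thus
\[
 b^r\le b\,(C\log H_0/\Delta)^{2+\delta}=O_{d,\delta}\bigl((\log(1/\eps)/\Delta)^{2+\delta}\bigr).
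\]
The last bound also holds if $r=0$. Now compose with the reducer of Lemma~\ref{lem:search} for $\widehat H$, which has $O_{d,\delta}(\Delta)$ members. Lemma~\ref{lem:reduce} turns the result into a net of the stated size.

There are polylogarithmically many lattices, and their bases have $O_{d,\delta}(\log\frac1\eps)$ bits. To output the $i$th point, locate its progression by summing sizes, and read off its coefficients from a mixed-radix expansion. Finally, take $\Delta=1$ for (A). For (B), assume $\alpha\le1$ and take $\Delta=\max\{1,\alpha\log\frac1\eps\}$ and $\delta=1$.
\end{proof}

\begin{remark}
Part (A) gives an explicit set with $O_{d,\delta}(T^d\log^{2+\delta}T)$ points in the ball of radius $T\ge2$ that meets every convex body of volume one. For $j\ge0$, scale a net so that it stabs all bodies of volume $8^{-d}$ in $U_j=[-2^j,2^j]^d$. Keep its points in $U_j$, omitting those in $U_{j-2}$ if $j\ge1$, and take the union over $j$. Given a body of volume one, let $U_j$ be the first cube containing it. If $j\ge1$, shrinking the body by a factor $8$ toward one of its points outside $U_{j-1}$ moves it out of $U_{j-2}$.
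\end{remark}

\section{Constructing $(k,\eps)$-nets with the right dependence on $d$}\label{sec:flats}

\subsection{Preliminaries}

We first need point nets with a good constant. Here $m\ge1$.

\begin{lemma}\label{lem:pts}
For $\eps\in(0,1]$, we have $N_{m,0}(\eps)\le(2m)^{O(1)}2^m\,\frac1\eps\log\frac2\eps$.
\end{lemma}
\begin{proof}
By \ref{t:cap}, there are $n=(2m)^{O(1)}2^{m/2}$ unit vectors whose convex hull contains the ball of radius $1/\sqrt2$. By \ref{t:mac}, every convex body of volume $\eps$ therefore contains a polytope with at most $n$ vertices and volume at least $2^{-m/2}\eps$. Apply the $\eps$-net theorem to these polytopes, using \ref{t:vc}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $R>0$ and $0<v\le\min\{1,R^m\}$. There is a set of at most
\[
 (2m)^{O(1)}\,\frac{2^m}{v}\log\frac{2(3mR)^m}{v}
\]
points stabbing every convex body in $[0,1]^m$ of volume at least $v$ and diameter at most $R$.
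\end{lemma}
\begin{proof}
If $mR\ge1$, use Lemma~\ref{lem:pts}. Otherwise let $h=1/\lfloor1/(mR)\rfloor$, so that $mR\le h\le2mR$. Every such body lies in one of the $h^{-m}$ cubes of side $h+R$ whose lowest corner is in $h\Z^m\cap[0,1)^m$. Place in each cube a scaled net from Lemma~\ref{lem:pts}, with parameter $v/(h+R)^m$. The bound follows from $(h+R)^m\le eh^m$ and $h+R\le3mR$.
\end{proof}

\subsection{Construction}

Let $1\le k<d$, $m=d-k$, $D=m+1$, and $\rho=\eps^{1/d}$.

\paragraph{Lines in dimension $D$.}
For each integer $j\ge0$ with $2^j\rho^m\le1$, let $Y_j\subset\R^m$ be the set given by Lemma~\ref{lem:local} for
\[
 v_j=2^j\rho^m,\qquad R_j=\rho\,(2^{j+2}D)^{2D}.
\]
For each of the $D$ axes of $\R^D$, take the lines parallel to it whose other coordinates form a point of $\bigcup_jY_j$.

\paragraph{Flats in dimension $d$.}
Let $I_1,\dots,I_d$ be the cyclic intervals of length $D$ in $[d]$. For each $i$, take the preimages of the lines under the projection to the coordinates in $I_i$. These are $k$-flats.

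\paragraph{Intuition.}
The logarithm in Lemma~\ref{lem:local} comes only from elongated bodies. An elongated body has an unusually large projection, so a much sparser set of lines suffices for it.

\subsection{Analysis}

\begin{lemma}\label{lem:correct}
The constructed flats form a $(k,\eps)$-net of size at most $d\,(2m)^{O(1)}2^m\eps^{-m/d}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:local} gives $|Y_j|\le(2m)^{O(1)}2^m\rho^{-m}(j+1)2^{-j}$. Summing over $j$ and multiplying by $dD$ gives the bound on the size.

Let $\Xi\subseteq[0,1]^d$ be a convex body of volume at least $\eps$. By \ref{t:cover}, some $\Xi_{I_i}$ has volume at least $\rho^D$. It contains a convex body $K\subseteq[0,1]^D$ of volume exactly $\rho^D$, and it suffices to stab $K$ by one of the lines.

Let $\mu\rho^m$ be the largest volume of a projection of $K$ along an axis. By \ref{t:cover} again, $\mu\ge1$. The coordinates of a unit normal have absolute values summing to at least one. Hence the surface area of $K$ is at most twice the sum of the volumes of these $D$ projections, and so at most $2D\mu\rho^m$. The inradius $r$ of a convex body is at least its volume divided by its surface area, so $r\ge\rho/(2D\mu)$.

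Some point of $K$ is at distance at least $\diam(K)/2$ from the center of an inscribed ball of radius $r$. Thus $K$ contains a cone of volume $\kappa_mr^m\diam(K)/(2D)$. Using $\kappa_m\ge D^{-m}$, we get
\[
 \diam(K)\le2D\rho\,(2D^2\mu)^m\le\rho\,(2D\mu)^{2D}.
\]
Choose $j$ with $2^j\le\mu<2^{j+1}$. The largest projection of $K$ has volume at least $v_j$ and diameter at most $R_j$. It contains a point of $Y_j$, and the corresponding line meets $K$.
\end{proof}

Together with Lemmas~\ref{lem:lb1}, \ref{lem:lb2} and~\ref{lem:pts}, this proves the second main result.

\begin{theorem}\label{thm:flats}
There are absolute constants $c,C>0$ such that, for $1\le k<d$ and $m=d-k$,
\[
 \frac{c\,d\,(6/5)^{m/2}}{\eps^{1-k/d}}\;\le\;N_{d,k}(\eps)\;\le\;\frac{d\,(2m)^C\,2^m}{\eps^{1-k/d}} .
\]
The upper bound holds for all $\eps\in(0,1)$, and the lower bound for $\eps\le c^d$. For $\eps\le d^{-2d}$, we also have $N_{d,k}(\eps)\ge2^dd^{-O(k)}/\eps^{1-k/d}$, and
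\[
 \Omega\Bigl(\frac{2^d}{\sqrt d\,\eps}\Bigr)\;\le\;N_{d,0}(\eps)\;\le\;\frac{d^{O(1)}2^d}{\eps}\log\frac1\eps .
\]
\end{theorem}

\begin{remark}
For fixed $d$ and $k\ge1$, the net can be made explicit with the same size bound. For $j\ge j_0$, build $Y_j$ from Theorem~\ref{thm:points}(A) instead of Lemma~\ref{lem:pts}, or from evenly spaced points if $m=1$. Then $|Y_j|=O_m((j+1)^32^{-j}\rho^{-m})$, so for a suitable $j_0=j_0(m)$ these sets have at most $\rho^{-m}$ points in total. For $j<j_0$, Lemma~\ref{lem:pts} is used only with parameters bounded below by a function of $m$. After rounding them down to powers of two, finitely many nets remain. They do not depend on $\eps$, and can be stored with the algorithm.
\end{remark}

\section{Conclusions}

The central question, whether $N_{d,0}(\eps)=O_d(1/\eps)$ for fixed $d$, remains open. Our bounds give $N_{d,0}(\eps)=2^{d+o(d)}/\eps$ for $\eps\le d^{-2d}$, but only as long as $\log\frac1\eps=2^{o(d)}$.

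We also fall short of size $O_d(\frac1\eps\log\frac1\eps)$ in purely polylogarithmic time. The exponent $2$ comes from the deviation $\tau$, of order roughly $\sqrt n$, in Lemma~\ref{lem:aux}. An explicit $(H\to H^\gamma)$-reducer with $\gamma^{-1-o(1)}$ members would lower the exponent in Theorem~\ref{thm:points}(A) to $1+\delta$. Finally, when $k$ is comparable to $d$, we do not know the correct base of the exponential in Theorem~\ref{thm:flats}.

\end{document}
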